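\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{tikz}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Square-Root Queue Layouts of Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study queue layouts of partially ordered sets, in which the elements are placed along a linear extension and the edges of the diagram are split into classes free of nested pairs. We show that every $n$-element poset with a planar cover graph has a layout with $O(\sqrt n)$ queues. This proves a 1997 conjecture of Heath and Pemmaraju, made for the narrower class of posets with planar diagrams, and matches their lower bound. For planar lattices, a dominance drawing leads directly to a layout with fewer than $\sqrt{2n}$ queues. The general proof relates nested edges to arrangements of curves and of quadrants.
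\end{abstract}

\section{Introduction}

A \emph{queue layout} of a graph is an ordering of its vertices, together with a partition of its edges into classes called queues, such that no edge is nested inside another edge of the same queue. Queue layouts arise in scheduling parallel processors~\cite{HeaRos-92} and in constructing three-dimensional grid drawings of small volume~\cite{DujMorWoo-05}. Dujmovi\'c et al.~\cite{DJMMUW-20} proved that a constant number of queues suffices for all planar graphs.

Here we study layouts of partially ordered sets, for which the vertex ordering must be a linear extension. Under this restriction planarity no longer gives a constant bound. Heath and Pemmaraju~\cite{HeaPem-97} found $n$-element planar posets that need $\Omega(\sqrt n)$ queues, and conjectured that $O(\sqrt n)$ queues always suffice; see also the open problems of Felsner, Ueckerdt, and Wille~\cite{FelUecWil-21}. The known upper bounds depend on other parameters. A planar poset of width~$w$ needs at most $4w-1$ queues~\cite{HeaPem-97}, a bound that Knauer, Micek, and Ueckerdt~\cite{KnaMicUec-18} improved to $3w-2$. One of height~$h$ needs $O(h)$ queues~\cite{HeaPem-97,DJMMUW-20}. However, width and height can both be linear in~$n$, and we know of no earlier upper bound that is $o(n)$.

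Our approach to planar lattices comes from Eppstein's drawings of $st$-planar learning spaces~\cite{Epp-06}. He replaces the graph by an arrangement of curves and identifies each vertex by a pair of these curves. The pairs become the coordinates of a dominance drawing, which can be compacted, and which can also be read as an arrangement of translates of a quadrant. Planar lattices have dominance drawings too, and for them the two coordinates are all that we need. Planar posets in general do not, as their dimension is unbounded~\cite{Kel-81}, so for them we identify each of a set of nested edges by a pair of curves, and we count the possible sets of nested edges by compacting an arrangement of quadrants.

As we show, the conjecture is true, even when only the undirected cover graph is assumed to be planar: $234\lceil\sqrt n\,\rceil$ queues suffice. Besides the ideas above, the proof uses the theorem of Dujmovi\'c et al.\ and a representation of posets by intervals that comes from the theory of graph entropy~\cite{CKLMS-90,KahKim-95,CFJJM-13}. Like the work of Jungeblut, Merker, and Ueckerdt~\cite{JunMerUec-23} on stack layouts, it divides the elements into a part of small width and a part of small height. Most of the difficulty lies in the edges between the two parts.

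\section{Rainbows and Bundles}

All posets in this paper are finite and nonempty. An \emph{edge} of a poset $P$ is a pair $uv$ with $u<v$ and with no element strictly between the two; $u$ is its \emph{tail} and $v$ its \emph{head}. The edges form a directed acyclic graph, the \emph{diagram} of~$P$, and its underlying undirected graph is the \emph{cover graph}. A poset is \emph{planar} if its diagram can be drawn without crossings and with all edges pointing upward. Planar posets have planar cover graphs, but the converse fails. We regard each element as comparable to itself.

Given an ordering $\prec$ of the vertices of a graph, two edges are \emph{nested} if their endpoints can be named $u,v$ and $u',v'$ so that $u\prec u'\prec v'\prec v$. A \emph{rainbow} is a set of pairwise nested edges. The least number of queues for a given ordering equals the size of its largest rainbow, since the edges can be assigned to queues by their depth of nesting~\cite{HeaRos-92}. The \emph{queue number} of a poset is therefore the minimum, over its linear extensions, of the size of the largest rainbow. We use the following result on undirected graphs.

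\begin{theorem}[Dujmovi\'c et al.~\cite{DJMMUW-20}]
\label{thm:49}
Every planar graph has a vertex ordering in which each rainbow has at most $49$ edges.
\end{theorem}

We will need to reason about rainbows before the linear extension has been chosen. For this purpose, define a \emph{bundle} to be a set $S$ of edges of $P$ with the following properties:

\begin{description}
\item[\textbf{[B1]}]
If $v$ is a head of an edge of $S$ and $u$ is a tail of an edge of $S$, then $v\not\le u$.
\item[\textbf{[B2]}]
No two distinct edges of $S$ have both comparable tails and comparable heads.
\end{description}

Every subset of a bundle is a bundle.

\begin{lemma}
\label{lem:cover}
If $uv$ and $u'v'$ are edges with $u\le u'$ and $v'\le v$, then they are the same edge. Consequently, every rainbow in a linear extension is a bundle.
\end{lemma}

\begin{proof}
We have $u\le u'<v'\le v$, and nothing lies strictly between $u$ and $v$, so $u=u'$ and $v=v'$. In a rainbow all tails precede all heads, which gives~B1. If $u\prec u'\prec v'\prec v$ and both the tails and the heads are comparable, then $u<u'$ and $v'<v$, contrary to the first statement. This gives~B2.
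\end{proof}

\begin{lemma}
\label{lem:labels}
Suppose that each endpoint $v$ of a rainbow in a linear extension has a number $\lambda(v)\in\{1,\dots,N\}$, and that these numbers are nondecreasing along the extension. Label each edge $uv$ of the rainbow by the pair $(\lambda(u),\lambda(v))$. Then at most $N-1$ distinct labels have unequal entries, and at most one has equal entries.
\end{lemma}

\begin{proof}
From the outermost edge to the innermost, the first entry never decreases and the second never increases. Thus $\lambda(v)-\lambda(u)$, which lies in $\{0,\dots,N-1\}$, decreases each time the label changes.
\end{proof}

\section{Dominance Drawings of Planar Lattices}

A planar poset with a least and a greatest element is a lattice~\cite{KelRiv-75}; the $st$-planar learning spaces of~\cite{Epp-06} are examples. Every planar lattice $P$ has order dimension at most two~\cite{BakFisRob-72}. That is, there are bijections $X,Y\colon P\to\{1,\dots,n\}$ such that $u\le v$ if and only if $X(u)\le X(v)$ and $Y(u)\le Y(v)$. Placing each element $v$ at $(X(v),Y(v))$ gives a \emph{dominance drawing}~\cite{DiBTamTol-92}. Define the \emph{box} of an edge $uv$ to be the rectangle $[X(u),X(v)]\times[Y(u),Y(v)]$.

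\begin{lemma}
\label{lem:boxes}
In a dominance drawing of a lattice, two edges whose boxes intersect have a common endpoint.
\end{lemma}

\begin{proof}
If the boxes of $uv$ and $u'v'$ intersect, then $u\le v'$ and $u'\le v$. The join $u\vee u'$ then satisfies both $u\le u\vee u'\le v$ and $u'\le u\vee u'\le v'$, so it is an endpoint of both edges.
\end{proof}

\begin{theorem}
\label{thm:lattice}
Every planar lattice with $n$ elements has queue number less than $\sqrt{2n}$.
\end{theorem}

\begin{proof}
Let $s$ be an odd integer with $|s-\sqrt{2n}|\le1$. Cut the drawing into vertical strips of $s$ elements, by setting $\lambda(v)=\lceil X(v)/s\rceil$. List the strips from left to right, and the elements of each strip from bottom to top. This is a linear extension. Consider any rainbow in it, labeled as in Lemma~\ref{lem:labels}.

Suppose that $u'v'$ is nested inside $uv$, and that both have the label $(i,j)$ with $i<j$. Then $Y(u)<Y(u')<Y(v')<Y(v)$, so the two boxes both contain the point $(is+\frac12,Y(u'))$. This contradicts Lemma~\ref{lem:boxes}. Hence at most $\lceil n/s\rceil-1$ edges of the rainbow join different strips. The remaining edges lie in a single strip and have distinct endpoints, so there are at most $(s-1)/2$ of them. The total is less than
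\[
\frac ns+\frac{s-1}2=\sqrt{2n}+\frac{(s-\sqrt{2n})^2}{2s}-\frac12,
\]
which is at most $\sqrt{2n}$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (1,0)--(4,0);
\draw (5,1)--(5,4);
\foreach \i in {1,...,4}{
  \draw (\i,0)--(\i,5-\i)--(5,5-\i);
  \fill (\i,0) circle (2.5pt) node[below]{$p_{\i}$};
  \fill (\i,5-\i) circle (2.5pt) node[above left]{$m_{\i}$};
  \fill (5,5-\i) circle (2.5pt) node[right]{$q_{\i}$};
}
\end{tikzpicture}
\caption{A planar lattice with $3r$ elements and queue number at least $\sqrt r$, for $r=4$. Edges point upward or to the right.}
\label{fig:lower}
\end{figure}

Theorem~\ref{thm:lattice} is tight up to its constant factor, by what is essentially the example of Heath and Pemmaraju (Figure~\ref{fig:lower}). Take two chains $p_1<\dots<p_r$ and $q_r<\dots<q_1$, and add elements $m_i$ with $p_i<m_i<q_i$. In any linear extension, some $\lceil\sqrt r\,\rceil$ of the $m_i$ appear in monotone order of their indices, by the Erd\H os--Szekeres theorem. If the indices increase, the corresponding edges $m_iq_i$ form a rainbow. If they decrease, the edges $p_im_i$ do.

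\section{Arrangements of Curves}

If the tails of a bundle are covered by $a$ chains and its heads by $b$ chains, then by B2 each edge is identified by a pair of chains. The bundle thus has at most $ab$ edges, much as pairs of curves give a quadratic bound on the number of states in~\cite{Epp-06}. In the plane we can do better, by turning the chains into disjoint curves.

\begin{lemma}
\label{lem:curves}
Let $S$ be a bundle in a poset with a planar cover graph. If the tails of $S$ are covered by $a$ chains and its heads by $b$ chains, then $|S|\le 2(a+b)$.
\end{lemma}

\begin{proof}
Let $D$ be the set of elements that are less than or equal to some tail, and $U$ the set of elements that are greater than or equal to some head. By B1 these sets are disjoint. We may assume that all of the chains are nonempty, that the first $a$ contain only tails, and that the other $b$ contain only heads. Extend each chain to a directed path in the diagram from its least to its greatest element. Each path lies within $D$ or within $U$, so no path uses an edge of~$S$. Different paths may share vertices and edges.

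Thicken a plane drawing of the cover graph, so that the vertices become disjoint round disks and the edges become disjoint ribbons. Along each ribbon draw disjoint directed strands, one for each path using that edge. For each path, also mark a \emph{start} on the boundary of its first disk and a \emph{finish} on the boundary of its last disk, at distinct points away from the ribbons.

On the boundary of a disk, call the starts and the ends of incoming strands \emph{entries}. Call the finishes and the beginnings of outgoing strands \emph{exits}. There are equally many of each. Repeatedly choose an entry and an exit that are consecutive, in cyclic order, among the points not yet chosen, and join them by a chord. These chords are disjoint, and every disk visited by a path receives at least one.

The strands and chords now form disjoint simple curves, each following a directed walk in the diagram. As the diagram is acyclic, no curve is closed. So there is one curve for each of the $a+b$ starts, and the elements visited by any one curve form a chain. This chain lies within $D$ or within $U$, because no strand joins these two sets.

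Draw each edge of $S$ along its ribbon, which contains no strands. It reaches the disk of each of its endpoints in one of the regions into which the chords cut that disk. In each such region select one bounding chord, and extend all edges of $S$ that arrive in the region to this chord by disjoint arcs. Finally, contract each curve to a point. The result is a plane bipartite multigraph with $a+b$ vertices and $|S|$ edges. Two parallel edges would have comparable tails and comparable heads, which B2 forbids. The graph is therefore simple, and Euler's formula gives the bound.
\end{proof}

\begin{corollary}
\label{cor:width}
Let $P$ have a planar cover graph, and let $Q\subseteq P$ contain no antichain of more than $w$ elements. Then, in every linear extension of $P$, a rainbow with all endpoints in $Q$ has at most $4w$ edges.
\end{corollary}

\begin{proof}
By Dilworth's theorem $Q$ is covered by $w$ chains. Apply Lemmas~\ref{lem:cover} and~\ref{lem:curves}.
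\end{proof}

When only the tails are covered by few chains, Lemma~\ref{lem:curves} instead forces the heads to be close to an antichain.

\begin{lemma}
\label{lem:weighted}
Let $S$ be a bundle in a poset with a planar cover graph, and let its tails be covered by $a$ chains. Give each head $v$ a weight $\omega(v)\in[0,1]$, so that every antichain of heads has total weight at most~$W$. Then $\sum_{uv\in S}\omega(v)\le 6a+2W$.
\end{lemma}

\begin{proof}
Choose a maximal family of disjoint triples of edges of $S$, such that the heads within each triple are pairwise comparable. If there are $j$ triples, their union is a bundle whose heads are covered by $j$ chains. Lemma~\ref{lem:curves} gives $3j\le2(a+j)$, so $j\le 2a$, and these edges contribute at most $6a$ to the sum.

Partially order the remaining edges according to their heads, putting edges with a common head in an arbitrary linear order. By maximality this partial order has no three-element chain, so it is the union of two antichains. Within each of these, the heads are distinct and pairwise incomparable. Each therefore contributes at most~$W$.
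\end{proof}

\section{Ordering Posets with Planar Cover Graphs}

For the rest of the paper, $P$ is a poset with $n$ elements and a planar cover graph, and $N=\lceil\sqrt n\,\rceil$. In place of the strips of Theorem~\ref{thm:lattice}, we give each element an interval of times at which it may be placed. We would like the elements of a large antichain to have long intervals, so that they can be shuffled. The next lemma is a rescaled form of a known property of poset entropy~\cite{CKLMS-90,KahKim-95}, with intervals formed as by Cardinal et al.~\cite{CFJJM-13}. We include its short proof.

\begin{lemma}
\label{lem:intervals}
There are intervals $I_v=(\ell_v,\ell_v+x_v]\subseteq(0,N]$, with $x_v>0$, one for each $v\in P$, that have the following properties:
\begin{description}
\item[\textbf{[I1]}]
If $u<v$, then every point of $I_u$ is less than every point of $I_v$.
\item[\textbf{[I2]}]
Every antichain $A$ satisfies $\sum_{v\in A}1/x_v\le N$.
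\end{description}
\end{lemma}

\begin{proof}
Let $K$ be the polytope of nonnegative vectors, indexed by $P$, whose sum over every chain is at most~$N$. Choose $x\in K$ to maximize $\prod_v x_v$; all of its coordinates are positive. For an antichain $A$, the vector $y$ that equals $N$ on $A$ and zero elsewhere belongs to $K$. So the derivative of $\sum_v\log x_v$ at $x$, in the direction $y-x$, is not positive. This derivative is $\sum_{v\in A}N/x_v-n$, and since $n\le N^2$ we obtain~I2.

Let $\ell_v$ be the largest sum of $x$ over a chain of elements strictly below~$v$, or zero if $v$ is minimal. Then $\ell_v+x_v\le N$, and $u<v$ implies $\ell_u+x_u\le\ell_v$. This gives~I1.
\end{proof}

Call an element $v$ \emph{short} if $x_v<1$, and \emph{long} otherwise. By I2, an antichain has at most $N$ short elements, so the short elements are covered by $N$ chains.

For a long element $v$, let $J_v\subseteq\{1,\dots,N\}$ be the set of integers in $I_v$, and define its \emph{weight} to be $\omega(v)=1/|J_v|$. We have $|J_v|\ge\lfloor x_v\rfloor\ge x_v/2$. Thus $\omega(v)\le1$, and by I2 every antichain of long elements has total weight at most~$2N$.

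We can now define the ordering. Give the short elements fixed, distinct, non-integer \emph{times} $\tau(v)\in I_v$. Give each long element a time $\tau(v)$ chosen uniformly at random from $J_v$, independently of the others. Fix an ordering $\sigma$ of the cover graph as in Theorem~\ref{thm:49}. Sort the elements by time, breaking ties according to~$\sigma$, and call the resulting order~$\prec$. By I1, it is a linear extension of $P$ for every outcome of the random choices.

By Corollary~\ref{cor:width}, a rainbow whose endpoints are all short has at most $4N$ edges. For long endpoints we follow the argument by which Heath and Pemmaraju bound the queue number in terms of the height.

\begin{lemma}
\label{lem:long}
For every outcome, a rainbow of $\prec$ whose endpoints are all long has at most $98N$ edges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:labels} with $\lambda=\tau$. The two ends of an edge have different times, so there are at most $N-1$ labels. Let $u_1v_1,\dots,u_kv_k$ be the edges with one given label, from outermost to innermost. Their tails are tied, as are their heads, so the $u_i$ increase in $\sigma$ and the $v_i$ decrease in~$\sigma$. Those edges for which $u_i$ precedes $v_i$ in $\sigma$ are then pairwise nested in $\sigma$, and so are those for which $v_i$ precedes~$u_i$. Hence $k\le 2\cdot 49$.
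\end{proof}

\section{From Rainbows to Quadrant Arrangements}

It remains to control the edges with one short and one long endpoint. We first treat those with a short tail and a long head. Number these edges $f_1,f_2,\dots$ in nondecreasing order of the times of their tails. This numbering does not depend on the random choices.

Fix a threshold $\theta\in\{1,\dots,N\}$. Define a \emph{placement} to be a pair $(i,t)$ such that the edge $f_i=uv$ satisfies
\[
\tau(u)<\theta\le t\qquad\text{and}\qquad t\in J_v.
\]
The placement \emph{occurs} if $\tau(v)=t$. Its \emph{weight} is the probability of this event, $\omega(v)$. We picture $(i,t)$ as the translate of the negative quadrant with its corner at $(i,-t)$, and write $(i,t)\lhd(i',t')$ when $i<i'$ and $t\ge t'$. In this case the first quadrant is contained in the second. A \emph{nest} is a set of placements that is totally ordered by~$\lhd$. Note that a nest uses each edge at most once.

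If a rainbow has short tails and long heads, and $\theta$ is the time of its innermost head, then its edges give a nest of placements that all occur and that have distinct heads. The weight of a nest is the expected number of its placements that occur, and as we now show, this is always small.

\begin{lemma}
\label{lem:nest}
Every nest has total weight at most $10N$.
\end{lemma}

\begin{proof}
We check that the edges of a nest form a bundle. Let $v$ be one of their heads and $u$ one of their tails. These elements are distinct, since one is long and the other short. The interval $I_v$ contains a point that is at least $\theta$, while $I_u$ contains the point $\tau(u)<\theta$. By I1 we cannot have $v<u$, so B1 holds.

Now let $(i,t)\lhd(i',t')$, with $f_i=uv$ and $f_{i'}=u'v'$. If the tails are comparable, then $u\le u'$, because $\tau(u)\le\tau(u')$. If the heads are comparable, then $v'\le v$, because $t'\in I_{v'}$, $t\in I_v$, and $t'\le t$. By Lemma~\ref{lem:cover} these cannot both happen, so B2 holds.

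The tails are covered by $N$ chains, and each antichain of heads has weight at most $2N$. Lemma~\ref{lem:weighted} bounds the total weight by $6N+4N$.
\end{proof}

There are too many nests to treat one at a time. We therefore compact the arrangement of quadrants onto a grid with $O(N)$ rows and columns, in a way that keeps the corners of every nest in monotone order.

\begin{lemma}
\label{lem:compact}
There is a family of at most $e^{4N}$ sets of placements, each of total weight at most $22N$, such that every nest is contained in one of these sets.
\end{lemma}

\begin{proof}
For a placement $p=(i,t)$, let $F(p)$ be the largest weight of a nest whose last member is~$p$. Then $0<F(p)\le10N$ by Lemma~\ref{lem:nest}. If $p\lhd p'$, then $F(p')$ is at least $F(p)$ plus the weight of~$p'$. Assign $p$ to the cell in column $\lceil F(p)\rceil$ and row $t$ of a grid with $10N$ columns and $N$ rows.

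The placements assigned to one cell have the same value of $t$, so they form a nest $p_1\lhd\dots\lhd p_r$. The total weight of $p_2,\dots,p_r$ is at most $F(p_r)-F(p_1)<1$, and the weight of $p_1$ is at most one. Thus each cell receives weight at most two.

Along any nest, the column number never decreases and the row number never increases. So the cells of a nest lie on a monotone lattice path from column~$1$, row~$N$ to column~$10N$, row~$1$. Such a path has $11N-1$ cells, and the number of these paths is
\[
\binom{11N-2}{N-1}\le\binom{11N}{N}\le(11e)^N<e^{4N}.
\]
For each path, take the set of all placements assigned to its cells.
\end{proof}

\begin{lemma}
\label{lem:mixed}
With probability greater than $1/2$, every rainbow of $\prec$ with short tails and long heads has fewer than $66N$ edges. The same is true of the rainbows with long tails and short heads.
\end{lemma}

\begin{proof}
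Let $k=66N$. Fix $\theta$, and one of the sets given by Lemma~\ref{lem:compact}. Placements with distinct heads occur independently. So the probability that the set contains $k$ placements that have distinct heads and all occur is at most the sum, over its $k$-element subsets, of the products of their weights. This sum is at most
\[
\frac{(22N)^k}{k!}\le\left(\frac{22eN}{k}\right)^{k}=\left(\frac e3\right)^{66N}<e^{-6N}.
\]
A rainbow of $k$ edges with short tails and long heads would produce such placements for some threshold and some set. Summing over the $N$ thresholds and their sets, the probability that such a rainbow exists is at most $Ne^{4N}e^{-6N}<1/2$.

For the second statement, reverse the poset and $\sigma$, and reflect times and intervals by $t\mapsto N+1-t$. This exchanges heads with tails. It preserves I1, the weights, the covering of the short elements by $N$ chains, and the inclusions $J_v\subseteq\{1,\dots,N\}$, so the same proof applies.
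\end{proof}

\begin{theorem}
\label{thm:main}
Every poset with $n$ elements and a planar cover graph has queue number at most $234\lceil\sqrt n\,\rceil$.
\end{theorem}

\begin{proof}
Some outcome satisfies both conclusions of Lemma~\ref{lem:mixed}, as each fails with probability less than $1/2$. Split any rainbow of the resulting linear extension into four parts, according to whether the tail and the head of each edge are short or long. By Corollary~\ref{cor:width} and Lemmas~\ref{lem:long} and~\ref{lem:mixed}, these parts have at most $4N+98N+66N+66N=234N$ edges in total.
\end{proof}

\begin{corollary}
The largest queue number of an $n$-element planar poset is $\Theta(\sqrt n)$. The same holds for planar lattices, and for posets with planar cover graphs.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the upper bounds. For the lower bounds, use the lattice of Figure~\ref{fig:lower} with $r=\lfloor n/3\rfloor$, and add a chain of at most two elements above it.
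\end{proof}

\section{Conclusions}

We have determined the worst-case queue number of planar posets to within a constant factor, as conjectured by Heath and Pemmaraju, and have shown that planarity of the cover graph is enough. We have not determined the constant. Even for planar lattices, our bounds place it only between $1/\sqrt3$ and $\sqrt2$.

Planarity enters the proof of Theorem~\ref{thm:main} in two places, Euler's formula and Theorem~\ref{thm:49}. Both have analogues on every fixed surface~\cite{DJMMUW-20}, so the $O(\sqrt n)$ bound extends to cover graphs of bounded genus. However, Lemma~\ref{lem:curves} fails for cover graphs of treewidth three. To see this, stack $b$ antichains of size $a$, with a single element between each two consecutive ones, and match each antichain upward to its own new chain of $a$ elements. The $ab$ matching edges form a bundle whose tails are covered by $a$ chains and whose heads are covered by $b$ chains. We do not know whether $O(\sqrt n)$ queues suffice for cover graphs that exclude a fixed minor, or more generally whether $O(\sqrt m)$ queues suffice for every poset with $m$ edges. For undirected graphs the latter bound follows from a random vertex ordering, by a first-moment argument of Dujmovi\'c and Wood~\cite{DujWoo-04} on which Lemma~\ref{lem:mixed} is modeled.

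Finally, Nowakowski and Parker~\cite{NowPar-89} asked whether planar posets have stack layouts with a bounded number of stacks. The best upper bound that we know of is $O((n\log n)^{2/3})$~\cite{JunMerUec-23}. It would be interesting to learn whether randomly chosen times, as used here, can improve that bound as well.

\raggedright
\end{document}
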